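\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pin}{p_{in}}
\newcommand{\pout}{p_{out}}

\begin{document}

\title{The exact trade-off between sensitivity and cost\\
in community structure identification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the best possible sensitivity of community
identification depends on its cost, for {\em ad hoc} networks with
planted communities, in the limit of large sparse networks with growing
mean degree. Cost is measured by the fraction $x$ of the adjacency list
entries that a method reads. The normalised mutual information can be
brought to $1-\exp[-(1+o(1))E(x)]$, for an explicit function $E$, and no
method does better until it places every node correctly. The function
$E$ stops growing before $x=0.134$. Hence the optimal error exponent,
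and the threshold for exact recovery, are reached by reading less than a
seventh of the network. The method which does this is not told the
number of communities. When the mean degree is at least logarithmic, its
running time is proportional to the number of entries read.
\end{abstract}

\section{Introduction}

Many social, biological and technological networks divide into
communities, and a great number of methods now exist for finding them.
Anyone who has to pick one of these methods needs to know how often it
is right and how long it takes. Danon, D\'{\i}az-Guilera, Duch and
Arenas \cite{Danon} put both questions to the methods of their day. They
used the {\em ad hoc} networks of Girvan and Newman \cite{GN} as a
benchmark, proposed the normalised mutual information as a score, and
observed that sensitivity is generally paid for with computation. They
left open the search for a fast method with guaranteed accuracy.

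The best possible sensitivity has since become well understood, provided
that the whole network is available. Let each of $n$ nodes have on
average $\alpha$ neighbours in its own community and $\beta$ in each of
the others. At bounded degree there is a detectability transition
\cite{Decelle}. When the degree grows, the smallest attainable fraction
of misplaced nodes is $\exp[-(1+o(1))C]$ with
$C=(\sqrt\alpha-\sqrt\beta)^2$ \cite{ZZ}, and exact recovery becomes
possible when $C$ passes $\ln n$ \cite{ABH,MNS,AS}. These limits are
attained in polynomial time \cite{Gao} and in nearly linear time
\cite{AS,YP16,Wang}. Exact recovery in linear time is known at a
constant factor from the threshold \cite{CMS}. All of these methods read
the entire network.

Less is known about methods which do not. The closest work is that of
Yun and Proutiere \cite{YP14,YP19}. They allow {\em pairs} of nodes to
be sampled adaptively, each sample being a fresh observation, and they
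show that the optimal exponent is then a Kullback--Leibler divergence.
Basu {\it et al.} \cite{Basu} study exact recovery with a limited number
of calls to an oracle that returns a noisy version of a whole
neighbourhood. A method working on a stored network pays for something
else, namely the entries of the adjacency lists. This changes the
problem in three ways. The data can run out, a link may be paid for
twice, and the lengths of the lists give away information at no cost.

Here we solve the problem in this setting. The comparison of
\cite{Danon} between particular methods is replaced by a curve which is
optimal among all methods. Its end point is the known full-information
limit, which turns out to need only a small part of the data.

The paper is organised as follows. In section 2 we define the benchmark
and the measures of sensitivity and cost. In section 3 we state the
result and compare it with earlier ones. Section 4 describes a method
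which attains the optimal curve, and section 5 shows that none can cross
it. We end with some examples of how a budget may be chosen.

\section{Evaluating sensitivity and cost}

The benchmark has $n$ nodes, divided uniformly at random into $q\ge2$
communities of equal size. We write $\sigma(v)$ for the community of
$v$. Pairs of nodes are linked independently, with probability
$\pin=q\alpha/n$ inside a community and $\pout=q\beta/n$ otherwise. Put
$\lambda_{ac}=\alpha$ if $a=c$ and $\lambda_{ac}=\beta$ if $a\ne c$. The
mean degree is essentially $k=\alpha+(q-1)\beta$, of which
$z_{out}=(q-1)\beta$ links are external.

We keep $q$ and $r=\alpha/\beta>1$ fixed, which is the same as fixing
$q$ and $z_{out}/k$. We let $n\to\infty$ with $k\to\infty$ and
$k=n^{o(1)}$. An event holds {\em with high probability} if its
probability tends to one. Implied constants may depend on $q$, $r$ and a
fixed tolerance $\varepsilon$.

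The network is stored as adjacency lists, so each link has two entries
and there are about $kn$ entries in all. A method is given the lengths
of all lists for free. It may then ask for any entry of any list, in any
adaptive way. It has {\em budget} $x\in(0,1]$ if it never reads more
than $xkn$ entries. The budget may depend on $n$, and we assume only
that $xk\to\infty$. In running times, operations on real numbers and
draws of random numbers have unit cost.

Sensitivity is measured from the confusion matrix $N_{ij}$ between the
real partition $A$ and the found partition $B$. The normalised mutual
information $I$ is given by
\[
1-I=\frac{V}{H(A)+H(B)},\qquad
V=\sum_{ij}\frac{N_{ij}}{n}
\left(\ln\frac{N_{i.}}{N_{ij}}+\ln\frac{N_{.j}}{N_{ij}}\right),
\]
where $H$ is the entropy and $V=H(A|B)+H(B|A)$ is the variation of
information \cite{Meila}. We also use the fraction $\eta$ of nodes which
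are misplaced under the best one-to-one matching of real to found
communities. Although $I$ has known biases \cite{JKN}, the following
elementary comparison shows that the two measures have the same
exponent.

\begin{lemma}\label{nmi}
For any found partition, $\eta=O(1-I)$. If the found partition has $q$
groups, then $1-I=O(\eta\ln(e/\eta))$.
\end{lemma}

\begin{proof}
The cells which hold more than half of both their row and their column
form a matching. In every other cell the bracket in $V$ is at least
$\ln2$, so $\eta\le V/\ln 2$. Since $H(A)=\ln q$ and $H(B)\le\ln q+V$,
we have $V\le4(1-I)\ln q$ whenever $I\ge1/2$. For $I<1/2$ the first
claim is trivial. The second follows from Fano's inequality, applied to
both $H(A|B)$ and $H(B|A)$.
\end{proof}

\section{Comparative evaluation}

Two quantities govern the answer. With $L=\ln r$, they are
\[
C=(\sqrt\alpha-\sqrt\beta)^2,\qquad K=(\alpha-\beta)L .
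\]
They are the Chernoff and Kullback--Leibler divergences between the
neighbour counts of nodes in two different communities. We define
\begin{equation}\label{curve}
E(x)=\min\{(2x-x^2)K,\;C\},
\end{equation}
which is always of order $xk$.

\begin{theorem}
Fix $\varepsilon\in(0,1)$.

(a) There is a randomised method with budget $x$, which is told only
$n$, $k$ and $x$, with the following property. However the lists are
ordered, with high probability it takes time $O(xn(k+\ln n))$ and
returns $q$ communities with
\[
\max\{\eta,\,1-I\}\le e^{-(1-\varepsilon)E(x)} .
\]

(b) Let the lists be in independent uniformly random orders. For every
method with budget $x$, even one which knows $q$, $\alpha$ and $\beta$
and has unlimited time, with high probability
\[
\min\{\eta,\,1-I\}+\frac1n\ge e^{-(1+\varepsilon)E(x)} .
\]
\end{theorem}

The term $1/n$ is needed because $\eta$ cannot lie strictly between $0$
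and $1/n$. Three consequences are worth spelling out.

First, the curve is flat over most of its range. We have
$C/K=\tanh(L/4)/L<1/4$, so $E(x)=C$ for all $x\ge x_*$, where
\begin{equation}\label{xstar}
x_*=1-\sqrt{1-\frac{\tanh(L/4)}{L}}\;<\;1-\frac{\sqrt3}{2}\;<\;0.134 .
\end{equation}
This holds for every number of communities and every value of
$z_{out}/k$ with $r>1$. A fraction $x_*$ of the entries gives the same
exponent as the whole network. As long as $C\le\ln n$, no smaller fixed
fraction does. Table \ref{methods} sets this beside earlier guarantees.

Second, the cost of exact recovery has a sharp threshold. Suppose that
$C\ge(1+\delta)\ln n$ for a fixed $\delta>0$, and let
\begin{equation}\label{xex}
x_{ex}=1-\sqrt{1-\frac{\ln n}{K}} .
\end{equation}
With budget $(1+\varepsilon)x_{ex}$ all nodes are placed correctly, with
high probability, in time $O(n\ln n)$. With budget
$(1-\varepsilon)x_{ex}$ every method fails with high probability. For
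$k\gg\ln n$ the number of entries required is $(1+o(1))(k/2K)\,n\ln n$,
a vanishing part of the network.

Third, discarding links at random is not enough. If each entry is kept
with probability $x$, the surviving links form a benchmark network with
$\alpha$ and $\beta$ multiplied by $2x-x^2$. A method which sees only
this network has exponent at most $(2x-x^2)C$. For $x\le x_*$ this is
less than a quarter of (\ref{curve}).

\begin{table}
\centering\small
\begin{tabular}{|l|c|c|l|l|}
\hline
Author & Ref. & Read & Order & Guarantee\\
\hline\hline
Gao et al. & \cite{Gao} & all & polynomial & exponent $C$\\
Yun \& Proutiere & \cite{YP16} & all & $n\,\mathrm{polylog}\,n$
 & exponent $C$\\
Abbe \& Sandon & \cite{AS} & all & $n^{1+o(1)}$ & exact recovery\\
Wang et al. & \cite{Wang} & all & $n\ln^2n/\ln\ln n$ & exact recovery\\
This paper & & $<13.4\%$ & $n\ln n$ & both\\
\hline
\end{tabular}
\caption{Methods which reach the full-information limits, with running
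times for $k$ of order $\ln n$. The time for \cite{Wang} assumes a
suitable starting partition.}
\label{methods}
\end{table}

\section{A method which attains the curve}

Most nodes can be placed after a short look, so the method looks again
only at the doubtful ones. That two stages can match a fully sequential
test is known in hypothesis testing \cite{Lorden,LJ}, and accepting a
node by its margin of votes appears in \cite{YP14}. Starting from the
lists of a small set of nodes follows \cite{YLP}.

Let $D=(xk)^{1/3}$, so that $D\to\infty$ and $D/k\to0$. The method has
three steps, and it halts whenever the budget is exhausted. Ties are
broken arbitrarily.

\begin{enumerate}
\item Choose two disjoint random sets $H_1,H_2$ of
$n_0=\lceil nD/k\rceil$ nodes each, and read their lists. Let $V_j$ be
the complement of $H_j$. From the lists of $H_j$ alone, compute a
provisional partition $\tau_j$ of $V_j$ (Lemma \ref{start}). Name the
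classes of $\tau_2$ by their largest overlap with those of $\tau_1$. A
node $u$ uses $j=1$ if $u\notin H_1$, and $j=2$ otherwise. A link from
$u$ to $v\in V_j$ counts at $u$ as a {\em vote} for the class
$\tau_j(v)$.

\item Read every entry independently with probability $x_1=(1-1/D)x$.
Each link found in this step votes once at each of its ends. Give every
node the class with most votes. Its {\em margin} is the lead of that
class over the runner-up.

\item Visit the nodes in order of increasing margin. At each one, read
every entry of its own list independently with probability
$x_2=\min\{1,Dx\}$. Replace its class by the winner among these new
votes.
\end{enumerate}

\subsection{The provisional partitions}

We use Theorem 2.1 of Le, Levina and Vershynin \cite{LLV}. Consider a
graph on $n_0$ nodes with independent links, and let $d$ be $n_0$ times
the largest link probability. With probability at least $1-1/n_0$, the
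following holds for every set of at most $10n_0/d$ nodes. If the links
at these nodes are deleted, and $d'$ is the largest remaining degree,
then the new adjacency matrix is within $O(\sqrt d+\sqrt{d'})$ of the
mean of the original one in operator norm.

\begin{lemma}\label{start}
From the lists of $H=H_j$ one can compute, in time $O(xn(k+\ln n))$, a
partition of $V_j$ into $q$ classes which misplaces $o(n)$ nodes. All of
this holds with high probability.
\end{lemma}

\begin{proof}
Each community has $(1+o(1))n_0/q$ nodes in $H$, so the subgraph on $H$
has mean degrees $(1+o(1))D$. By the Chernoff and Markov inequalities,
at most $n_0/D^2$ of its nodes have degree above $2D$. Delete their
links and call the resulting adjacency matrix $Z$. The quoted theorem
gives $\|Z-\bar Z\|=O(\sqrt D)$, where $\bar Z_{vw}$ is $\pin$ if
$\sigma(v)=\sigma(w)$ and $\pout$ otherwise.

The range of $\bar Z$ consists of the vectors which are constant on
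communities, and its $q$ nonzero eigenvalues are of order $D$. Hence
$X=(Z/2D)^2$ has spectrum in $[0,1]$, with $q$ eigenvalues bounded away
from zero and the others $O(1/D)$. Let $\Pi$ project on its top $q$
eigenvectors, and let $\bar\Pi$ project on the range of $\bar Z$. The
Davis--Kahan theorem gives $\|\Pi-\bar\Pi\|_F^2=O(1/D)$ in Frobenius
norm, since both have rank $q$.

We apply $\Pi$ approximately, without knowing $q$. Take
$\ell=\lceil4D\ln n\rceil$ and the polynomial
$\varphi(t)=\Pr[\mathrm{Bin}(\ell,t)>\ell/\sqrt D]$. By Hoeffding's
inequality, $\varphi$ is within $n^{-2}$ of $1$ at the top $q$
eigenvalues of $X$, and within $n^{-2}$ of $0$ at the others. Compute
$z=\sqrt{n_0}\,\varphi(X)g$ for a standard Gaussian vector $g$. Then
\[
\mathbb E_g\|z-\sqrt{n_0}\,\bar\Pi g\|^2=O(n_0/D).
\]
On community $a$ the vector $\sqrt{n_0}\,\bar\Pi g$ has a constant value
$\zeta_a$. These values are independent Gaussians of variance $q+o(1)$.

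Put $\omega=D^{-1/4}$, and call $v$ regular if
$|z_v-\zeta_{\sigma(v)}|\le\omega$. The expected number of irregular
nodes is $O(n_0\omega^2)$. So with high probability there are fewer than
$n_0\omega$ of them, and the $\zeta_a$ are more than $20\omega$ apart.
Cut the line into bins of width $\omega$, and call a bin heavy if it
contains at least $n_0\omega$ of the $z_v$. The regular nodes of a
community lie in three consecutive bins, at least one of which is heavy.
Every heavy bin contains a regular node. Grouping heavy bins which are
at most two apart therefore gives exactly $q$ classes. Assigning each
node to the class of the nearest heavy bin places all regular nodes
correctly.

Finally, give each $v\in V_j$ the class most frequent among its
neighbours in $H$. These links are independent of the subgraph on $H$.
If $\sigma(v)=a$, the count for class $c$ has mean
$(D/k)(\lambda_{ac}+o(k))$ and variance $O(D)$. So $v$ is misplaced with
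probability $O(1/D)$, and Markov's inequality gives $o(n)$ errors.

Horner's rule computes $z$ with $O(\ell)$ products by $Z$, in time
$O(n_0D^2\ln n)=O(xn\ln n)$. This also covers sorting the $z_v$. The
remaining work is $O(nD)=O(xkn)$.
\end{proof}

\subsection{Proof of part (a)}

Condition on $\sigma$, on $H_1$ and $H_2$, on the links touching $H_j$,
and on the Gaussian vector used for $\tau_j$. Suppose that $\tau_j$ is
as in Lemma \ref{start}, and name its classes after the real
communities. When this holds for both values of $j$, the naming in step
1 is consistent with ours. The links inside $V_j$ are untouched by the
conditioning.

Let $u\in V_j$ belong to community $a$, and let each of its links vote
independently with probability $y$. The numbers $X_c$ of votes for the
classes are independent sums of independent Bernoulli variables, with
means $y(\lambda_{ac}+o(k))$. Hence, for $b\ne a$, any real $t$ and any
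fixed $s>0$,
\begin{equation}\label{chernoff}
\Pr[X_b-X_a\ge t]\le
\exp\{-st+y\beta(e^s-1)+y\alpha(e^{-s}-1)+o(yk)\}.
\end{equation}

In step 2 we have $y=2x_1-x_1^2=(1+o(1))(2x-x^2)$. Put
$\theta=(1-\varepsilon)y(\alpha-\beta)$. We use (\ref{chernoff}) three
times, with a union bound over $b$.

\begin{itemize}
\item Take $t=\theta$ and $s=L$. The two middle terms cancel. So $u$
receives a wrong class with margin at least $\theta$ with probability at
most $\exp[-(1-\varepsilon-o(1))(2x-x^2)K]$.

\item Take $t=-\theta$ and $s$ a small constant. The exponent is
$-s\varepsilon y(\alpha-\beta)+O(s^2yk)+o(yk)$. So $u$ has margin below
$\theta$ with probability $\exp[-\Omega(D^3)]$.

\item For step 3, imagine that the entries are selected in advance for
every node, and take $y=x_2$, $t=0$ and $s=L/2$. The vote at $u$ is
wrong with probability at most $\exp[-(1-o(1))x_2C]$. Since $K/C$ is
constant and $D\to\infty$, we have $x_2C\ge E(x)$ for large $n$.
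\end{itemize}

Next we check that step 3 reaches every node with margin below $\theta$.
With high probability step 1 reads $O(nD)$ entries and step 2 reads
$x_1kn+o(n)$. This leaves $nD^2-O(nD)\ge n$ entries of the budget. The
number of entries selected at a given node in step 3 is binomial with
mean at most $D^4$, so its second moment is $O(D^8)$. By the
Cauchy--Schwarz inequality, the expected total for the nodes with margin
below $\theta$, on the event that Lemma \ref{start} succeeds, is
$O(nD^4)\exp[-\Omega(D^3)]=o(n)$. These nodes come first, so with high
probability all of them are treated.

A node can then be misplaced only through the first or the third event
above. Markov's inequality gives $\eta\le e^{-(1-2\varepsilon)E(x)}$
with high probability. Lemma \ref{nmi} transfers this to $1-I$, and
$\varepsilon$ was arbitrary.

Entries can be selected by geometric jumps along each list. Repeated
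links can be removed, and margins ordered, by bucket sorting. Steps 2
and 3 therefore take time $O(xkn)$. This proves (a).

\section{No method does better}

The difficulty in part (b) is that the free degrees carry information. A
method may read some communities more heavily than others, and it then
learns about a node from the number of its links which have {\em not}
been seen. We first describe everything a budget can reveal. We then
show that uneven reading does not pay, and finally that many labellings
remain about as plausible as the real one.

Write $E=E(x)$. By Lemma \ref{nmi} it is enough to show, for every fixed
$\varepsilon>0$, that
\begin{equation}\label{goal}
\Pr[\eta+1/n\le e^{-(1+4\varepsilon)E}]\to0 .
\end{equation}
We may assume that $(1+4\varepsilon)E\le\ln n$, since otherwise the
event is empty. Fixing its best random seed, we may take the method to
be deterministic. We may also assume that it reads each list from the
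top. Indeed, given the network and all previous answers, the unread
entries of each list are in uniformly random order. Passing to
subsequences, either $x\le x_*$ for all $n$ or $x>x_*$ for all $n$. In
the second case $E=C$, and we let the method read everything.

A link is {\em seen} if at least one of its two entries has been read.
Let $\Gamma_{ac}$ and $U_{ac}$ be the numbers of seen and unseen links
between communities $a$ and $c$. Let $\nu_c(u)$ be the number of seen
links from $u$ to community $c$. Let $f_u$ be the number of entries in
the list of $u$ which belong to unseen links, and put
\[
F_a=\sum_{\sigma(u)=a}f_u=2U_{aa}+\sum_{c\ne a}U_{ac}.
\]

\subsection{What a budget can reveal}

\begin{lemma}\label{counts}
Let $x\le x_*$. With high probability there are
$s_1,\dots,s_q\in[0,1]$, with mean $\bar s\ge1-x-o(x)$, such that for
all $a$ and $c$
\begin{align*}
(1+\delta_{ac})\Gamma_{ac}&=(n/q)[\lambda_{ac}(1-s_as_c)+o(xk)],\\
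(1+\delta_{ac})U_{ac}&=(n/q)[\lambda_{ac}s_as_c+o(xk)].
\end{align*}
\end{lemma}

\begin{proof}
We treat all ways of spending the budget at once. Condition on $\sigma$,
and generate the orders by giving every entry an independent uniform
mark in $[0,1]$. For $t\in[0,1]^n$, consider the entries of each node
$v$ with mark at most $t_v$. Let $R(t)$ be their total number, and let
$\Gamma_{ac}(t)$ count the links between $a$ and $c$ which they reveal.
Let $1-s_a$ be the mean of $t_v$ over community $a$. If
$\sum_vt_v\le2xn$, then
\begin{align*}
\mathbb E R(t)&=(k-\pin)\sum_vt_v,\\
(1+\delta_{ac})\,\mathbb E\Gamma_{ac}(t)
&=(n/q)\lambda_{ac}(1-s_as_c)+O(xk).
\end{align*}
Each of these counts is a sum, over pairs of nodes, of independent
variables with values in $\{0,1,2\}$, and has mean $O(xkn)$.

Fix $\delta\in(0,1/10)$ and let $J=\lceil1/(\delta x)\rceil$. Consider
the grid of vectors $t$ whose coordinates are multiples of $1/J$ and sum
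to at most $2xn$. It has at most
$\binom{n+\lfloor2xnJ\rfloor}{n}\le2^{n+4n/\delta}$ points. By
Bernstein's inequality, a given count deviates from its mean by
$\delta xkn/2$ or more with probability $\exp[-\Omega(\delta^2xkn)]$.
Since $xk\to\infty$, with high probability no such deviation occurs
anywhere on the grid.

Now let $t_v$ be the mark of the last entry which the method reads at
$v$, or $0$ if there is none. Round $t$ down and up to multiples of
$1/J$, obtaining $t^-$ and $t^+$. Suppose that
$\sum_vt_v^->(1+\delta)xn$. Lowering coordinates one step at a time, we
would find a grid point $t'\le t$ with sum still above $(1+\delta)xn$.
Then $R(t)\ge R(t')>xkn$, which exceeds the budget. Hence
$\sum_vt_v^+\le(1+2\delta)xn$, and both $t^-$ and $t^+$ are grid points.
The count $\Gamma_{ac}$ lies between $\Gamma_{ac}(t^-)$ and
$\Gamma_{ac}(t^+)$, whose means differ by $O(\delta xkn)$. Letting
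$\delta\to0$ slowly gives the bound on $\bar s$ and the first formula.
The second follows because, by Chebyshev's inequality, the total number
of links between $a$ and $c$ is within $o(n)$ of its mean.
\end{proof}

\subsection{Uneven reading does not pay}

Put $\rho_a=\sum_c\lambda_{ac}s_c$, so that
$F_a=(n/q)[s_a\rho_a+o(xk)]$. We will see that the average evidence
against moving a node from $a$ to $b$ is
\[
K_{ab}=L\,[\alpha(1-s_a^2)-\beta(1-s_as_b)]
+s_a\rho_a\ln\frac{\rho_a}{\rho_b}.
\]
The first term comes from the seen links and the second from the
degrees. When all the $s_c$ equal $\bar s$, this is $(1-\bar s^2)K$.

\begin{lemma}\label{even}
Let $\bar s\ge2/3$, and let $s_a\ge s_b$ be the two largest of the
$s_c$. Then $s_b\ge1/3$ and $K_{ab}\le(1-\bar s^2)K$.
\end{lemma}

\begin{proof}
Since $\bar s\le(s_a+s_b)/2$, we have $s_b\ge2\bar s-1\ge1/3$. In
particular $s_a\le3s_b$. Put $\Delta=s_a-s_b$ and $z=\rho_a/\rho_b$, and
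note that $\rho_a-\rho_b=(\alpha-\beta)\Delta$. Then
\[
1\le z\le\frac{\alpha s_a+\beta s_b}{\beta s_a+\alpha s_b}
\le\frac{3r+1}{r+3}\le\sqrt r ,
\]
where the last step is equivalent to $(\sqrt r-1)^3\ge0$.

Let $\psi(t)=t/(1-e^{-t})$, with $\psi(0)=1$. We have
$\alpha L=(\alpha-\beta)\psi(L)$ and
$\rho_a\ln z=(\alpha-\beta)\Delta\,\psi(\ln z)$. Therefore
\[
K-K_{ab}=s_a\bigl\{Ks_b+(\alpha-\beta)\Delta\,
[\psi(L)-\psi(\ln z)]\bigr\}.
\]
The function $\psi(t)-t/2=(t/2)\coth(t/2)$ increases for $t\ge0$. So
$\psi(L)-\psi(\ln z)\ge(L-\ln z)/2\ge L/4$, and
\[
K-K_{ab}\ge K(s_b+\Delta)(s_b+\Delta/4)\ge K(s_b+\Delta/2)^2
\ge K\bar s^2 . \qedhere
\]
\end{proof}

\subsection{Many labellings remain plausible}

The benchmark has communities of exactly equal size and no repeated
links, and both constraints get in the way when we move a few nodes. We
therefore compare its law $P$ with a looser law $Q$. Under $Q$ the
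labels are independent and uniform. Two nodes are joined by a Poisson
number of links, with mean $p_{vw}$ equal to $\pin$ or $\pout$ as
before. Each node has a Poisson number of loops with mean $\pin/2$, and
we put $p_{vv}=\pin$. The lists are again in random order. We extend the
method arbitrarily to answers which cannot occur under $P$.

An outcome consists of the labels $\sigma$, the list lengths $d_v$, and
the pairing $M$ of list positions into links. A multigraph with
multiplicities $A_{vw}$ and with $l_v$ loops at $v$ corresponds to
$\prod_vd_v!/(\prod_{v<w}A_{vw}!\prod_v2^{l_v}l_v!)$ equally likely
pairings. Hence
\begin{equation}\label{Q}
Q(\sigma,d,M)=\frac{q^{-n}e^{-\Lambda(\sigma)}}{\prod_vd_v!}
\prod_{\text{links }vw}p_{vw},
\end{equation}
where $\Lambda(\sigma)=\frac12[\pout n^2+(\pin-\pout)\sum_an_a^2]$ and
$n_a$ is the size of community $a$.

An outcome which is possible under $P$ has probability given by the same
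formula with two changes. The factor $q^{-n}$ becomes at most
$(n+1)^qq^{-n}$. The factor $e^{-\Lambda}$ becomes the product of
$1-p_{vw}$ over unlinked pairs. If there are at most $nk$ links, this
product is at most $\exp[-\Lambda+(nk+n)\pin]$. On such outcomes,
\begin{equation}\label{transfer}
P\le(n+1)^qe^{O(k^2)}Q .
\end{equation}

Now put
\[
\gamma=\frac{\varepsilon}{1+4\varepsilon},\qquad
m=\lfloor n^\gamma\rfloor,\qquad
w=\frac mn\,e^{(1+2\varepsilon)E}\le n^{-\gamma}.
\]
Under both laws, let $W$ contain each node independently with
probability $w$, independently of everything else. Let $W_a$ be its part
in community $a$. With high probability under $P$, $|W|\le2wn$ and
$|W_a|\ge wn/2q$ for all $a$.

We give an observer the data $Y$ consisting of the list lengths, the
pairs of $M$ which form seen links, the set $W$, and all labels outside
$W$. The method runs in the same way on every pairing with these list
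lengths that contains these pairs. So its output is a function of $Y$,
and given $Y$ the remaining positions may be paired in any way. Summing
(\ref{Q}) over the pairings with a given matrix $U=(U_{ac})$ yields
\begin{equation}\label{post}
Q(\sigma,U\mid Y)\propto e^{-\Lambda(\sigma)}\,
r^{\sum_a\Gamma_{aa}}\,\Phi(U),
\end{equation}
\[
\Phi(U)=\prod_a\frac{F_a!\,(\pin/2)^{U_{aa}}}{U_{aa}!}
\prod_{a<c}\frac{\pout^{U_{ac}}}{U_{ac}!}.
\]
Here $\sigma$ ranges over the labellings which agree with $Y$ outside
$W$, the counts $\Gamma_{aa}$ and $F_a$ are computed from $\sigma$ and
$Y$, and $U$ ranges over the matrices compatible with the $F_a$.

\begin{lemma}\label{small}
With high probability under $P$, the real pair $(\sigma,U)$ satisfies
$Q(\sigma,U\mid Y)\le e^{-m}$.
\end{lemma}

\begin{proof}
For a set $S\subset W_a$ of $m$ nodes, let $\sigma^S$ be obtained by
moving $S$ to community $b$. We choose a compatible matrix $U^S$ and
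write $T(S)=Q(\sigma^S,U^S\mid Y)/Q(\sigma,U\mid Y)$. It is enough to
show that $\sum_ST(S)\ge e^m$.

The move increases $\Lambda$ by $(\pin-\pout)m^2=o(m)$. It increases
$\sum_c\Gamma_{cc}$ by at least $\sum_{u\in S}[\nu_b(u)-\nu_a(u)]$,
since links inside $S$ only add to this amount.

\medskip\noindent{\it The case $x\le x_*$.} Lemma \ref{counts} and
(\ref{xstar}) give $\bar s\ge2/3$, and we take $a,b$ from Lemma
\ref{even}. The move transfers $h=\sum_{u\in S}f_u$ unseen entries from
$a$ to $b$. Define $U^S$ by decreasing $U_{ab}$ by $h$ and increasing
$U_{bb}$ by $h$. With high probability all degrees are at most $k\ln n$.
So $h\le mk\ln n=o(xkn)$, and
\[
\frac{\Phi(U^S)}{\Phi(U)}\ge
\left[\frac{r\,F_b\,(U_{ab}-h)}{2F_a\,(U_{bb}+h)}\right]^h .
\]
Because $s_a,s_b\ge1/3$, each of $F_a$, $F_b$, $U_{ab}$ and $U_{bb}$ is
of order $kn$, and Lemma \ref{counts} gives it with relative error
$o(x)$. The bracket is therefore
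\[
(1+o(x))\,\frac{r\,s_b\rho_b\,\beta s_as_b}{s_a\rho_a\,\alpha s_b^2}
=(1+o(x))\,\frac{\rho_b}{\rho_a},
\]
uniformly in $S$. So, for some $\xi=o(x)$ not depending on $S$,
\[
\ln T(S)\ge-\sum_{u\in S}\kappa_u-o(m),\qquad
\kappa_u=L[\nu_a(u)-\nu_b(u)]
+f_u\Bigl[\ln\frac{\rho_a}{\rho_b}+\xi\Bigr].
\]
By Lemma \ref{counts}, the mean of $\kappa_u$ over community $a$ is
$K_{ab}+o(xk)$. By Lemma \ref{even} this is at most $(1+o(1))E$. The set
$W$ is independent of the $\kappa_u$, which are $O(k\ln n)$, and
$wn\ge m$. So by Chebyshev's inequality the mean over $W_a$ differs from
the mean over the community by $o(1)$. Jensen's inequality, for a
uniformly chosen $S$, now gives
\[
\sum_ST(S)\ge\binom{|W_a|}{m}e^{-(1+\varepsilon)Em}
\ge\left(\frac{e^{\varepsilon E}}{2q}\right)^m\ge e^m .
\]

\medskip\noindent{\it The case $x>x_*$.} All links are seen, so $U=0$
and $\Phi=1$. Take $a=1$ and $b=2$, and condition on $\sigma$ and $W$.
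Call $u\in W_1$ doubtful if, outside $W$, it has exactly
$j=\lceil\sqrt{\alpha\beta}\rceil$ neighbours in each of these two
communities. The two counts are independent binomials with means
$(1+o(1))\alpha$ and $(1+o(1))\beta$. By Stirling's formula, $u$ is
doubtful with probability
\[
\exp[-\alpha-\beta+j\ln(\alpha\beta)-2\ln j!+o(k)]=e^{-(1+o(1))C}.
\]
These events are independent for different $u$. Independently of them, a
given node has a neighbour in $W$ with probability $O(wk)=o(1)$. Hence,
with high probability, at least $me^{\varepsilon C}$ doubtful nodes have
no neighbour in $W$. Every set $S$ of $m$ such nodes has
$T(S)\ge e^{-o(m)}$. There are at least $e^{\varepsilon Cm}$ such sets,
so again $\sum_ST(S)\ge e^m$.
\end{proof}

\subsection{Proof of part (b)}

We finish with a counting argument of the kind used by Verd\'u and Han
\cite{VH}. Put $m'=me^{-\varepsilon E}$. Let $\mathcal A$ be the event
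that the following hold:
\begin{itemize}
\item there are at most $nk$ links, and $|W|\le2wn$;
\item $Q(\sigma,U\mid Y)\le e^{-m}$;
\item under some matching of real to found communities, at most $m'$
nodes of $W$ are misplaced.
\end{itemize}
The first two conditions hold with high probability under $P$. If
$\eta\le e^{-(1+4\varepsilon)E}$, the expected number of misplaced nodes
in $W$ is at most $me^{-2\varepsilon E}$. The third condition then fails
with probability at most $e^{-\varepsilon E}$. So the probability in
(\ref{goal}) is at most $P(\mathcal A)+o(1)$.

Given $Y$, the output is fixed. A pair $(\sigma,U)$ occurring in
$\mathcal A$ is determined by the matching, by the misplaced nodes of
$W$ with their labels, and by $U$. The number of such pairs is at most
\[
(n+1)^q\left(\frac{2eqwn}{m'}\right)^{m'}(nk+1)^{q^2}
=\exp[O(\ln n)+O(mEe^{-\varepsilon E})]=e^{o(m)} .
\]
Each has conditional probability at most $e^{-m}$, so
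$Q(\mathcal A)\le e^{-m+o(m)}$. Since $k^2=n^{o(1)}=o(m)$, inequality
(\ref{transfer}) gives $P(\mathcal A)\to0$. This proves (\ref{goal}),
and with it the theorem.

\section{Choosing a budget}

Table \ref{values} evaluates the formulas for four communities, at the
three values of $z_{out}/k$ singled out in \cite{Danon}. The entries
describe the limit of large networks. They are not predictions for the
original size $n=128$, $k=16$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$z_{out}/k$ & $r$ & $C/k$ & $K/k$ & $x_*$ & $k/2K$\\
\hline\hline
$6/16$ & $5$ & $0.191$ & $0.805$ & $0.127$ & $0.62$\\
$7/16$ & $27/7$ & $0.136$ & $0.562$ & $0.129$ & $0.89$\\
$8/16$ & $3$ & $0.089$ & $0.366$ & $0.130$ & $1.37$\\
\hline
\end{tabular}
\caption{The constants of the theorem for $q=4$.}
\label{values}
\end{table}

Take the last row, where half of all links are external. If the network
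is so sparse that $C<\ln n$, some errors are unavoidable. The budget to
choose is then $x_*$, about $13\%$. Less than this loses in the
exponent, and more gains nothing in it. If the parameters are unknown,
$x=0.134$ is always sufficient.

For an intermediate network with $k=20\ln n$, exact recovery is
possible. By (\ref{xex}) it requires about $7.1\%$ of the entries. A
method working only on a uniform random sample would need about $34\%$.

For a denser network, with $k\gg\ln n$, the cost of exact recovery no
longer depends on $k$. About $1.37\ln n$ entries per node are necessary
and sufficient.

\section{Conclusion}

On the standard benchmark, sensitivity and cost are related by the curve
(\ref{curve}). The observation of \cite{Danon} that accuracy has a price
is correct for small budgets, where the price can now be stated exactly.
Beyond $13.4\%$ of the data there is no further gain in the error
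exponent. For $k\ge\ln n$ this optimal exponent is obtained in time
linear in the number of links, without knowledge of the number of
communities.

Several questions remain. The theorem determines the exponent of the
error and not the factor in front of it, and it does not cover bounded
$xk$. The lower bound concerns lists in random order, and lists stored
in a special order might be cheaper to use. For unequal communities or
broad degree distributions, Lemma \ref{even} need not hold, and the best
method may have to read some communities more heavily than others.

\begin{thebibliography}{99}\small
\bibitem{Danon} L. Danon, A. D\'{\i}az-Guilera, J. Duch and A. Arenas,
Comparing community structure identification, {\it J. Stat. Mech.}
P09008 (2005).
\bibitem{GN} M. Girvan and M. E. J. Newman, Community structure in
social and biological networks, {\it PNAS} {\bf 99}, 7821 (2002).
\bibitem{Decelle} A. Decelle, F. Krzakala, C. Moore and L. Zdeborov\'a,
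{\it Phys. Rev. E} {\bf 84}, 066106 (2011).
\bibitem{ZZ} A. Y. Zhang and H. H. Zhou, Minimax rates of community
detection in stochastic block models, {\it Ann. Statist.} {\bf 44}, 2252
(2016).
\bibitem{ABH} E. Abbe, A. S. Bandeira and G. Hall, Exact recovery in the
stochastic block model, {\it IEEE Trans. Inf. Theory} {\bf 62}, 471
(2016).
\bibitem{MNS} E. Mossel, J. Neeman and A. Sly, Consistency thresholds
for the planted bisection model, {\it Electron. J. Probab.} {\bf 21}
(2016).
\bibitem{AS} E. Abbe and C. Sandon, arXiv:1503.00609 and
arXiv:1506.03729 (2015).
\bibitem{Gao} C. Gao, Z. Ma, A. Y. Zhang and H. H. Zhou, Achieving
optimal misclassification proportion in stochastic block models, {\it J.
Mach. Learn. Res.} {\bf 18} (2017).
\bibitem{YP16} S.-Y. Yun and A. Proutiere, Optimal cluster recovery in
the labeled stochastic block model, NeurIPS (2016).
\bibitem{Wang} P. Wang, H. Liu, Z. Zhou and A. M.-C. So, Optimal
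non-convex exact recovery in stochastic block model via projected power
method, arXiv:2106.05644 (2021).
\bibitem{CMS} V. Cohen-Addad, F. Mallmann-Trenn and D. Saulpic,
Community recovery in the degree-heterogeneous stochastic block model,
COLT (2022).
\bibitem{YP14} S.-Y. Yun and A. Proutiere, Community detection via
random and adaptive sampling, arXiv:1402.3072 (2014).
\bibitem{YP19} S.-Y. Yun and A. Proutiere, Optimal sampling and
clustering in the stochastic block model, NeurIPS (2019).
\bibitem{Basu} S. Basu, M. Mukherjee, L. Oettershagen and S. Thejaswi,
Query-limited community recovery in stochastic block models,
arXiv:2606.02055 (2026).
\bibitem{Meila} M. Meil\u{a}, Comparing clusterings: an information
based distance, {\it J. Multivariate Anal.} {\bf 98}, 873 (2007).
\bibitem{JKN} M. Jerdee, A. Kirkley and M. E. J. Newman, Normalized
mutual information is a biased measure for classification and community
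detection, arXiv:2307.01282 (2023).
\bibitem{Lorden} G. Lorden, Asymptotic efficiency of three-stage
hypothesis tests, {\it Ann. Statist.} {\bf 11}, 129 (1983).
\bibitem{LJ} A. Lalitha and T. Javidi, Reliability of sequential
hypothesis testing can be achieved by an almost-fixed-length test,
arXiv:1605.04851 (2016).
\bibitem{YLP} S.-Y. Yun, M. Lelarge and A. Proutiere, Streaming, memory
limited algorithms for community detection, arXiv:1411.1279 (2014).
\bibitem{LLV} C. M. Le, E. Levina and R. Vershynin, Concentration and
regularization of random graphs, {\it Random Struct. Algorithms}
{\bf 51}, 538 (2017); arXiv:1506.00669.
\bibitem{VH} S. Verd\'u and T. S. Han, A general formula for channel
capacity, {\it IEEE Trans. Inf. Theory} {\bf 40}, 1147 (1994).
\end{thebibliography}

\end{document}
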